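\documentclass{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Monotonicity Theorem for the Seiberg--Witten K\"ahler Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the K\"ahler potential of pure $\mathcal N=2$ Yang--Mills theory increases strictly along every scaling ray of the Coulomb branch, for $\SU(N)$ and for every other simply-laced gauge group. The origin is therefore its unique minimum, as conjectured by D'Hoker, Dumitrescu, and Nardoni, and no other point is stationary. The convexity conjectured by the same authors is false for every $N\geq3$, and for $N\geq36$ it fails already in the strong-coupling region.
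\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

The low-energy physics of pure $\mathcal N=2$ Yang--Mills theory is encoded in the periods of a family of curves \cite{SW94}. For gauge group $\SU(N)$, with the strong-coupling scale set to one, the curves and the differential are \cite{KLYT95,AF95}
\begin{equation}\label{eq:sw-curve}
y^2=P_u(X)^2-1,
\qquad
P_u(X)=X^N-\sum_{j=1}^{N-1}u_jX^{N-1-j},
\qquad
\lambda_{\rm SW}=\frac{XP_u'(X)\,dX}{y}.
\end{equation}
The parameter $u$ ranges over the Coulomb branch $\C^{N-1}$. If $2\pi i\,a_I$ and $2\pi i\,a_{D,I}$ are the periods of $\lambda_{\rm SW}$ in a symplectic basis, then
\begin{equation}\label{eq:intro-K}
K(u)=\frac1{2\pi}\sum_{I=1}^{N-1}\im\bigl(\overline{a_I}\,a_{D,I}\bigr)
\end{equation}
is a single-valued potential for the special K\"ahler metric. The function $K$ itself has a physical meaning. A small supersymmetry-breaking mass for the adjoint scalar starts a flow towards adjoint QCD, and at leading order it produces a potential energy proportional to $K$ \cite{LR99,CD18}. The minima of $K$ are thus the candidate vacua of the deformed theory.

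D'Hoker, Dumitrescu, and Nardoni \cite[Section~1.2]{DDN22} conjectured that, for all $N$, \emph{the origin is the unique global minimum of $K$, and $K$ is everywhere convex}, and they asked for a proof or a disproof. The conjecture is the input for the small-mass regime in the analysis of confinement in adjoint QCD by D'Hoker, Dumitrescu, Gerchkovitz, and Nardoni \cite[Sections~1.3.1 and~2.4.1]{DDGN24}. It was known only for $\SU(2)$, where $K$ is a convex function of the single modulus $u$; see \cite{LR99,CD18,DDN22}. For general $N$, the paper \cite{DDN22} shows that the origin is stationary and that every stationary point lies in the \emph{strong-coupling region} $\{K<0\}$. It also treats the line on which only the constant coefficient of $P_u$ varies, and it gives numerical evidence for $\SU(3)$. Bharadwaj and D'Hoker \cite{BD23} later made a parallel conjecture for the Argyres--Douglas theories of type $(A_1,A_{N-1})$.

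\subsection{Main result}

We settle both halves of the conjecture. The first half is true in a stronger form, and for all simply-laced gauge groups. The second half is false.

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$, or $E$, of rank $r$ and Coxeter number $h$. Its Coulomb branch is $\C^r$, with coordinates $u_j$ whose weights $d_1\leq\dots\leq d_r=h$ are the degrees of the basic invariants. The Seiberg--Witten curves are those of the periodic Toda system \cite{MW96,Don97}. In \eqref{eq:def-K} we define $K$ at every point of $\C^r$, singular vacua included; for $\SU(N)$, where $d_j=j+1$, this is the continuous extension of \eqref{eq:intro-K}. Write
\[
\sigma\cdot u=(\sigma^{d_1}u_1,\dots,\sigma^{d_r}u_r),
\qquad \sigma\in\C^*,
\]
for the scaling action. The strong-coupling scale is held fixed, so $K$ is not homogeneous under this action.

\begin{thm}[{Monotonicity; $=$ Theorem~\textup{\ref{thm:main}} $+$ Corollary~\textup{\ref{cor:balls}}}]\label{thm:main-intro}
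For every simply-laced $\mathfrak g$ and every $u\neq0$, the function $\sigma\mapsto K(\sigma\cdot u)$ is continuously differentiable on $(0,\infty)$, and
\[
\frac{d}{d\sigma}K(\sigma\cdot u)>0.
\]
In particular, the origin is the unique global minimum of $K$, and no other point is a stationary point or a local extremum. For every $E>K(0)$, the set $\{K\leq E\}$ is homeomorphic to a closed ball, with boundary sphere $\{K=E\}$.
\end{thm}

Convexity refers throughout to the coordinates $u$, as in the known statement for $\SU(2)$.

\begin{thm}[{Failure of convexity; $=$ Theorem~\textup{\ref{thm:convexity}}}]\label{thm:convexity-intro}
The function $K$ is convex on $\C^r$ only for $\SU(2)$. For $\SU(N)$ with $N\geq36$, the strong-coupling region $\{K<0\}$ is not convex, and $K$ is not locally convex on it.
\end{thm}

The first assertion of Theorem~\ref{thm:convexity-intro} comes from the growth of $K$ at weak coupling. The second shows that the conjecture cannot be rescued by restricting it to the region where most of its evidence was collected. We do not determine the smallest $N$ for which this second failure occurs, and we do not treat non-simply-laced groups. The Argyres--Douglas conjecture of \cite{BD23} is much easier and is true; see Proposition~\ref{prop:AD}.

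The proof also yields a result about polynomials. For a monic polynomial $P$ of degree $N$, the area of $P^{-1}(\Omega)$ is an average of the areas of the preimages of $\Omega$ under the polynomials $X^N+c$, with weights that do not depend on $\Omega$ (Corollary~\ref{cor:area}). This identity refines the area inequalities of P\'olya \cite{Pol28} and Crane \cite[Theorem~2]{Cra04}.

\subsection{Method}

We describe the argument for $\SU(N)$ and put $\beta=1/N$. Let $S_u(w)$ be the sum of the squared moduli of the roots of $P_u-w$. The Riemann bilinear relations give, for $N\geq3$,
\[
K(u)-K(0)=\frac1{4\pi^3}\int_\C\frac{S_u(w)-S_0(w)}{|w^2-1|}\,dm(w),
\]
where $m$ is Lebesgue measure. Formulas of this kind are known; see \cite[Section~4.2]{DDN22}, and \cite[Proposition~5.5]{BH19} for Hitchin systems.

The main step is the \emph{mixture theorem}: there is a probability measure $\nu_u$ on $\C$ with
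\[
S_u(w)=N\int_\C|w-c|^{2\beta}\,d\nu_u(c).
\]
The content lies in the positivity of $\nu_u$. Its density at $c$ is a fractional Laplacian of $S_u$, which we identify with a negative multiple of the Hodge--Riemann square of a cohomology class on a branched cover. The isotypic component containing this class has no holomorphic forms, so the square has a sign. In type $A$ this is the definite case of the signature computation of Deligne and Mostow \cite[Section~2]{DM86}, and related definiteness results for reflection arrangements are due to Couwenberg, Heckman, and Looijenga \cite{CHL05}. The superharmonicity that results is in the spirit of Berndtsson's theorem \cite{Ber15}. We give a direct proof that is uniform in the Weyl group.

The mixture theorem expresses $K(u)$ as an average of the values of $K$ at the polynomials $X^N+c$, and scaling $u$ only dilates the averaging measure. Monotonicity in all variables is thereby reduced to monotonicity in the single variable $c$, which follows from a reflection argument.

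Section~\ref{sec:setup} defines $K$ and derives the integral formula. Section~\ref{sec:mixture} proves the Hodge inequality and the mixture theorem. Section~\ref{sec:assembly} treats the one-variable problem and proves Theorem~\ref{thm:main-intro}, and Section~\ref{sec:convexity} deals with convexity.

\subsection{Statement on the usage of artificial intelligence}

The proofs and the text of this paper were produced by an AI system. They have not been checked by a human referee.

\section{Setup and the integral formula}\label{sec:setup}

Here we define the K\"ahler potential on the whole Coulomb branch and rewrite it as an integral over the plane.

\subsection{Invariants and the norm function}

Let $\hh$ be a complex Cartan subalgebra of $\mathfrak g$, with Weyl group $W$ and a $W$-invariant Hermitian norm. A vector is \emph{regular} if no root vanishes on it; $W$ acts freely on regular vectors. We use two classical facts \cite[Chapter~3]{Hum90}, \cite{Kos59}.

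\begin{enumerate}[label=\textup{(\roman*)}]
\item The $W$-invariant polynomials are freely generated by homogeneous polynomials $p_1,\dots,p_r$ of degrees $d_j\geq2$, with $d_j<d_r=h$ for $j<r$. The map $p=(p_1,\dots,p_r)\colon\hh\to\C^r$ is proper and surjective, its fibers are the $W$-orbits, and $dp$ is invertible exactly at the regular vectors.
\item A Coxeter element has a regular eigenvector $v$ with eigenvalue $e^{2\pi i/h}$.
\end{enumerate}

Invariance forces $p_j(v)=0$ for $j<r$. We scale $v$ so that $p(v)=\mathbf e:=(0,\dots,0,1)$, and we put $\beta=1/h$. For $u\in\C^r$ and $w\in\C$, define the \emph{norm function}
\[
S_u(w)=|x|^2,
\qquad\text{where } p(x)=u+w\mathbf e.
\]
By (i), it is well defined and jointly continuous in $(u,w)$. It satisfies
\begin{equation}\label{eq:S-symmetries}
S_0(w)=|v|^2|w|^{2\beta},
\qquad
S_{u+c\mathbf e}(w)=S_u(w+c),
\qquad
S_{\sigma\cdot u}(\sigma^hw)=|\sigma|^2S_u(w).
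\end{equation}
Let $Z_u$ be the set of $w$ for which the solutions $x$ are not regular. Off $Z_u$ the solutions are locally holomorphic functions of $w$, and
\[
A_u(w)=|x'(w)|^2
\]
does not depend on the branch.

For $\SU(N)$ we take $\hh=\{x\in\C^N:\sum x_i=0\}$ with the standard norm, and define $p$ by $\prod_i(X-x_i)=P_{p(x)}(X)$. Then $h=|v|^2=N$, and $p(x)=u+w\mathbf e$ means that the $x_i$ are the roots of $P_u-w$.

\begin{lem}[The norm function at infinity]\label{lem:infinity}
The following statements hold, with estimates locally uniform in $u$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For small $\tau\neq0$, the solutions of $p(x)=u+\tau^{-h}\mathbf e$ are the $W$-translates of a regular vector given by a convergent series
\[
\hat x(\tau)=\tau^{-1}\Bigl(v+\sum_{n\geq2}v_n(u)\tau^n\Bigr).
\]
\item There is a locally bounded function $\gamma(u)$ such that, as $w\to\infty$,
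\[
S_u(w)=|w|^{2\beta}\Bigl(|v|^2+\re\frac{\gamma(u)}{w}\Bigr)+O(|w|^{-2\beta}),
\qquad
A_u(w)=O(|w|^{2\beta-2}).
\]
\item The set $Z_u$ is finite, $S_u$ is subharmonic on $\C$, $A_u$ is locally integrable, and $\Delta S_u=4A_u$ in the sense of distributions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Xi$ be the local inverse of $p$ with $\Xi(\mathbf e)=v$, and put $\hat x(\tau)=\tau^{-1}\Xi(\mathbf e+\tau\cdot u)$. Homogeneity gives $p(\hat x(\tau))=u+\tau^{-h}\mathbf e$. Since every $d_j\geq2$, the series has no term with $n=1$. This proves (1).

The function $|\tau\hat x(\tau)|^2=|\tau|^2S_u(\tau^{-h})$ is invariant under $\tau\mapsto e^{2\pi i/h}\tau$. Its Taylor series therefore contains only monomials $\tau^n\bar\tau^{n'}$ with $n\equiv n'\pmod h$ and $n,n'\neq1$. Apart from $1$, $\tau^h$, and $\bar\tau^h$, all of these have $n+n'\geq4$. This gives the expansion of $S_u$. The bound on $A_u$ follows by differentiating $\hat x$.

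The product of all roots of $\mathfrak g$ is $W$-invariant, so along the line $u+w\mathbf e$ it is a polynomial in $w$. By (1) this polynomial is not identically zero, and its zero set $Z_u$ is finite. Off $Z_u$ we have $\Delta S_u=4A_u\geq0$. A subharmonic function on the complement of a finite set extends subharmonically if it is locally bounded above near that set \cite[Theorem~3.6.1]{Ran95}. Hence the continuous function $S_u$ is subharmonic on $\C$. Since $S_u$ is finite everywhere, $\Delta S_u$ has no atoms, and (3) follows.
\end{proof}

\subsection{Finite parts and the K\"ahler potential}

Let $Y$ be a compact Riemann surface, possibly disconnected. Let $\eta$ be a meromorphic one-form without residues, with values in a Hermitian vector space, and let $\eta_k$ be its components in an orthonormal basis. Its periods define classes $[\eta_k]\in H^1(Y,\C)$. Put
\[
Q(\eta)=\frac i2\sum_k\int_Y[\eta_k]\wedge\overline{[\eta_k]}
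=\sum_{k,I}\im\Bigl(\overline{\oint_{\mathcal A_I}\eta_k}\,\oint_{\mathcal B_I}\eta_k\Bigr),
\]
where $(\mathcal A_I,\mathcal B_I)$ is a symplectic basis and the second equality is the Riemann bilinear relation. If $[\eta]$ is of type $(0,1)$, then $Q(\eta)\leq0$.

\begin{lem}[Finite part of the energy]\label{lem:finite-part}
At each pole of $\eta$, fix a centered coordinate $\tau$ and write $\eta=df$ with $f=\sum_{n\neq0}f_n\tau^n$. Let $Y_\eps$ be the complement of the discs $|\tau|<\eps$. For small $\eps$,
\[
\frac i2\sum_k\int_{Y_\eps}\eta_k\wedge\overline{\eta_k}
=Q(\eta)-\pi\sum_{\rm poles}\ \sum_{n\neq0}n|f_n|^2\eps^{2n}.
\]
\end{lem}

\begin{proof}
It suffices to treat a scalar form. Let $\chi$ be a cutoff supported in the coordinate discs and equal to one on $|\tau|\leq\eps_0$. The form $\tilde\eta=\eta-d(\chi f)$ is smooth and closed, represents $[\eta]$, and vanishes on $|\tau|\leq\eps_0$. Away from the poles,
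\[
\eta\wedge\bar\eta-\tilde\eta\wedge\overline{\tilde\eta}
=d\bigl(\chi f\,\bar\eta-\overline{\chi f}\,\tilde\eta\bigr).
\]
For $\eps<\eps_0$, Stokes' theorem shows that each pole contributes
\[
-\oint_{|\tau|=\eps}f\,d\bar f=2\pi i\sum_nn|f_n|^2\eps^{2n}
\]
to the integral of this form over $Y_\eps$. Multiply by $i/2$.
\end{proof}

The \emph{cameral curve} $\Sigma_u$ is the smooth compactification of
\[
\Bigl\{(z,x)\in\C^*\times\hh:\ p(x)=u+w\mathbf e,\quad w=\tfrac12(z+z^{-1})\notin Z_u\Bigr\}.
\]
It carries the $\hh$-valued form $\lambda=x\,dz/z$. Since $p$ is proper, $\lambda$ is holomorphic over $z\in\C^*$. By Lemma~\ref{lem:infinity}(1), there are $|W|/h$ points over $z=\infty$. At each of them $\vartheta=z^{-1/h}$ is a local coordinate, and
\begin{equation}\label{eq:lambda-pole}
\lambda=\bigl(-h2^{-\beta}(gv)\,\vartheta^{-2}+O(1)\bigr)d\vartheta
\end{equation}
for some $g\in W$. The involution $z\mapsto z^{-1}$ gives the same description over $z=0$, up to sign. Thus $\lambda$ has no residues, and for every $u\in\C^r$ we may define
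\begin{equation}\label{eq:def-K}
K(u)=\frac{Q(\lambda)}{8\pi^3|W|}.
\end{equation}

For $\SU(N)$ this agrees with \eqref{eq:intro-K} whenever the curve \eqref{eq:sw-curve} is smooth. Indeed, with $z=P_u(X)+y$ one has $\lambda_{\rm SW}=X\,dz/z$. Each of the $N$ coordinates $X=x_i$ maps $\Sigma_u$ to that curve with degree $(N-1)!$, and $Q$ is multiplied by the degree under pullback. Hence
\[
Q(\lambda)=N!\,Q(\lambda_{\rm SW})=4\pi^2|W|\sum_I\im(\overline{a_I}\,a_{D,I}).
\]
In types $D$ and $E$, the special coordinates are the periods of $\lambda$ on the Prym variety of the reflection representation \cite{MW96,Don97}, and \eqref{eq:def-K} is the same expression in these periods, up to a positive normalization.

From now on we write
\[
\rho(w)=\frac1{|w^2-1|}.
\]
The map $s+i\theta\mapsto w=\cosh(s+i\theta)$ sends the half-cylinder $s>0$ conformally onto $\C\setminus[-1,1]$, and it carries $ds\,d\theta$ to $\rho\,dm$.

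\begin{prop}[Integral formula]\label{prop:integral}
For every $u\in\C^r$,
\begin{equation}\label{eq:K-cylinder}
K(u)=\frac1{4\pi^3}\lim_{T\to\infty}
\Bigl(\int_0^T\!\!\int_0^{2\pi}S_u(\cosh(s+i\theta))\,d\theta\,ds-\pi h2^{-2\beta}|v|^2e^{2\beta T}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:K-origin}
-\frac{2^{-2\beta}h|v|^2}{4\pi^2}<K(0)<0.
\end{equation}
If $h\geq3$, then $K$ is continuous, $K(\zeta\cdot u)=K(u)$ whenever $\zeta^{2h}=1$, and
\begin{equation}\label{eq:K-plane}
K(u)-K(0)=\frac1{4\pi^3}\int_\C(S_u-S_0)\rho\,dm,
\end{equation}
the integral being absolutely convergent.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:finite-part} to $\lambda$, with the coordinates $z^{\mp1/h}$ at the poles and $\eps=e^{-\beta T}$. Write $z=e^{s+i\theta}$. There are $|W|$ sheets over the cylinder $|s|\leq T$, and $\cosh$ is even, so the left side of the lemma is $2|W|$ times the double integral in \eqref{eq:K-cylinder}. By \eqref{eq:lambda-pole}, each of the $2|W|/h$ poles contributes $\pi h^22^{-2\beta}|v|^2\eps^{-2}+o(1)$ to the right side. This proves \eqref{eq:K-cylinder}.

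By Parseval's identity, the mean of $|\cosh(s+i\theta)|^{2\beta}$ over $\theta$ is $2^{-2\beta}\sum_{n\geq0}\binom\beta n^2e^{(2\beta-4n)s}$. Therefore
\[
K(0)=\frac{2^{-2\beta}|v|^2}{2\pi^2}\Bigl(-\frac h2+\sum_{n\geq1}\binom\beta n^2\frac1{4n-2\beta}\Bigr).
\]
Since $\sum_{n\geq1}\bigl|\binom\beta n\bigr|=1$, the series lies in $(0,\frac13]$. This gives \eqref{eq:K-origin}. For $\SU(N)$, the value $K(0)$ was computed in \cite[Section~3.1]{DDN22}.

If $h\geq3$, then $2\beta<1$, and Lemma~\ref{lem:infinity}(2) gives $S_u-S_0=O(|w|^{2\beta-1}+|w|^{-2\beta})$ locally uniformly in $u$. Subtracting the two instances of \eqref{eq:K-cylinder} yields \eqref{eq:K-plane}, and dominated convergence yields continuity. The invariance under $\zeta$ follows from \eqref{eq:S-symmetries}, because $\rho$ is even.
\end{proof}

\section{Hodge positivity and the mixture theorem}\label{sec:mixture}

The goal of this section is to write every norm function as an average of translates of $S_0$.

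\subsection{The Hodge inequality}

The next proposition says that the fractional Laplacian $(-\Delta)^\beta A_u$ is nonnegative off $Z_u$. The integral converges absolutely, because $A_u$ is smooth near $c$ and $2\beta<1$.

\begin{prop}[Hodge inequality]\label{prop:hodge}
Let $h\geq3$. For every $u\in\C^r$ and every $c\notin Z_u$,
\[
\int_\C\frac{A_u(w)-A_u(c)}{|w-c|^{2+2\beta}}\,dm(w)\leq0.
\]
\end{prop}

\begin{proof}
Replacing $u$ by $u+c\mathbf e$, we may assume that $c=0$.

\emph{Step 1: the cover and the form.} Let $Y$ be the smooth compactification of
\[
\{(q,x)\in\C\times\hh:\ p(x)=u+q^h\mathbf e,\quad q^h\notin Z_u\}.
\]
It is a branched $W$-cover of the $q$-sphere. It is unramified over $q=0$ because $0\notin Z_u$, and over $q=\infty$ by Lemma~\ref{lem:infinity}(1). Put $w=q^h$, and consider the $\hh$-valued form
\[
\eta=q^{-h-1}\,dx.
\]
The function $x$ is holomorphic over finite $q$, so $\eta$ is holomorphic over $q\in\C^*$. Over $q=\infty$ the function $x$ has simple poles, and $\eta$ is holomorphic there as well. At each of the $|W|$ points over $q=0$,
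\begin{equation}\label{eq:eta-pole}
\eta=hq^{-2}x'(q^h)\,dq=\bigl(hx'(0)q^{-2}+O(1)\bigr)dq,
\end{equation}
where the prime denotes $d/dw$. In particular $\eta$ has no residues.

For $g\in W$ and $\zeta^h=1$, the automorphism $(q,x)\mapsto(\zeta q,gx)$ of $Y$ pulls $\eta$ back to $\zeta^{-1}g\eta$.

\emph{Step 2: the holomorphic part vanishes.} Let $\omega$ be the $\hh$-valued holomorphic one-form representing the $(1,0)$-component of $[\eta]$. Automorphisms preserve the Hodge decomposition, so $\omega$ transforms in the same way as $\eta$. Writing $\omega=\phi(q,x)\,dq$, we obtain
\begin{equation}\label{eq:equivariance}
\phi(\zeta q,gx)=\zeta^{-2}g\,\phi(q,x).
\end{equation}
For $1\leq j\leq r$, put
\[
F_j=dp_j|_x\bigl(\phi(q,x)\bigr).
\]
By \eqref{eq:equivariance} and the invariance of $p_j$, the function $F_j$ is $W$-invariant. It is thus a holomorphic function of $q$ outside a finite set.

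At a point of $Y$ over $q_1\in\C$ with ramification index $n$, the vector $x$ is bounded and $\phi=O(|q-q_1|^{1/n-1})$. Hence $F_j=o(|q-q_1|^{-1})$, and $F_j$ is entire. As $q\to\infty$, we have $\phi=O(|q|^{-2})$ and $x=O(|q|)$, so $F_j=O(|q|^{d_j-3})$. Since $d_j\leq h$, the function $F_j$ is a polynomial of degree at most $h-3$.

On the other hand, \eqref{eq:equivariance} gives $F_j(\zeta q)=\zeta^{-2}F_j(q)$. Every exponent occurring in $F_j$ is therefore congruent to $h-2$ modulo $h$. It follows that $F_j=0$ for all $j$. Since $dp$ is invertible at regular vectors, $\omega=0$. The class $[\eta]$ is of type $(0,1)$, and
\[
Q(\eta)\leq0.
\]

\emph{Step 3: the finite part.} The map $w\colon Y\to\mathbb P^1$ has degree $h|W|$. Lemma~\ref{lem:finite-part}, applied with the coordinate $q$, and \eqref{eq:eta-pole} give
\[
h|W|\int_{|w|>\eps^h}\frac{A_u(w)}{|w|^{2+2\beta}}\,dm(w)
=Q(\eta)+\pi h^2|W|A_u(0)\eps^{-2}+o(1).
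\]
The integral of $|w|^{-2-2\beta}$ over $|w|>\eps^h$ equals $\pi h\eps^{-2}$. Moving the divergent term to the left and letting $\eps\to0$, we find
\[
h|W|\int_\C\frac{A_u(w)-A_u(0)}{|w|^{2+2\beta}}\,dm(w)=Q(\eta)\leq0.\qedhere
\]
\end{proof}

\begin{rem}
Step~2 uses that $w$ shifts the invariant of highest degree. The curves of the non-simply-laced gauge theories come from twisted affine algebras \cite{MW96}, and there $w$ shifts an invariant of lower degree. This is the reason for our restriction to types $A$, $D$, and $E$.
\end{rem}

\subsection{The mixing measure}

We now invert the fractional Laplacian and control the total mass. Fix a smooth compactly supported function $\chi\colon\C\to[0,1]$ that is radially nonincreasing and equal to one on the unit disc, and put $\chi_R(w)=\chi(w/R)$.

\begin{thm}[Mixture theorem]\label{thm:mixture}
For every $u\in\C^r$ there is a Borel probability measure $\nu_u$ on $\C$ such that
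\begin{equation}\label{eq:mixture}
S_u(w)=|v|^2\int_\C|w-c|^{2\beta}\,d\nu_u(c)
\qquad\text{for all }w\in\C.
\end{equation}
It satisfies $\nu_u\{|c|\geq R\}=O(R^{-4\beta})$ as $R\to\infty$. If $u\neq0$, then $\nu_u$ is not the point mass at $0$.
\end{thm}

\begin{proof}
If $h=2$, then $r=1$, and by \eqref{eq:S-symmetries} the point mass at $-u$ has the required properties. Assume that $h\geq3$, and abbreviate $A=A_u$.

\emph{Step 1: a superharmonic potential.} Put
\[
L(w,c)=|w-c|^{-2\beta}-(1+|w|)^{-2\beta},
\qquad
U(c)=\int_\C A(w)L(w,c)\,dm(w)
\quad(c\notin Z_u).
\]
The integral converges by Lemma~\ref{lem:infinity}, since $L(w,c)=O(|w|^{-1-2\beta})$ at infinity, locally uniformly in $c$. We claim that $U$ is smooth off $Z_u$ and that
\begin{equation}\label{eq:laplace-U}
\Delta U(c)=4\beta^2\int_\C\frac{A(w)-A(c)}{|w-c|^{2+2\beta}}\,dm(w).
\end{equation}
Write $A=A^{(1)}+A^{(2)}$, where $A^{(1)}$ is smooth and compactly supported and $A^{(2)}$ vanishes near $c$. For $A^{(2)}$, differentiate under the integral and use $\Delta|w|^{-2\beta}=4\beta^2|w|^{-2-2\beta}$. The contribution of $A^{(1)}$ is $\int\Delta A^{(1)}(w)|w-c|^{-2\beta}\,dm(w)$. Apply Green's identity to $A^{(1)}-A^{(1)}(c)$ and $|w-c|^{-2\beta}$ on the annulus $\delta<|w-c|<R$. The boundary terms are $O(\delta^{1-2\beta})+O(R^{-2\beta})$ and vanish in the limit. Adding the two contributions proves \eqref{eq:laplace-U}.

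By Proposition~\ref{prop:hodge}, $U$ is superharmonic off $Z_u$. It is bounded below on bounded sets, because $A\geq0$ and the singular part of $L$ is positive. By \cite[Theorem~3.6.1]{Ran95}, it extends to a superharmonic function on $\C$. Thus
\[
\nu=-\frac{\Delta U}{4\pi^2\beta^2|v|^2}
\]
is a positive Radon measure.

\emph{Step 2: Riesz inversion.} Let $\varphi\geq0$ be smooth and compactly supported, and put $\psi=|\cdot|^{2\beta-2}*\varphi$. This function is smooth and nonnegative, and its derivatives of order $k$ are $O((1+|c|)^{2\beta-2-k})$. In particular $\int\Delta\psi\,dm=0$.

For $0<\alpha<1$, the Fourier transform of $|w|^{-2\alpha}$ on $\R^2$ is $\pi4^{1-\alpha}\Gamma(1-\alpha)\Gamma(\alpha)^{-1}|\xi|^{2\alpha-2}$ \cite[Chapter~I, \S1]{Lan72}. The product of the transforms for $\alpha=\beta$ and $\alpha=1-\beta$ is $4\pi^2|\xi|^{-2}$. Hence $|\cdot|^{-2\beta}*\Delta\psi=-4\pi^2\varphi$, and so
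\begin{equation}\label{eq:riesz}
\int_\C L(w,c)\,\Delta\psi(c)\,dm(c)=-4\pi^2\varphi(w).
\end{equation}

We also have
\begin{equation}\label{eq:L-bound}
\int_\C|L(w,c)|(1+|c|)^{2\beta-4}\,dm(c)\leq C(1+|w|)^{-1-2\beta}.
\end{equation}
The left side is clearly bounded for $|w|\leq1$. For $|w|\geq1$ and $|c|\leq|w|/2$, use $|L|\leq C(1+|c|)|w|^{-1-2\beta}$ and the integrability of $(1+|c|)^{2\beta-3}$. The region $|c|>|w|/2$ contributes $O(|w|^{-2})$ by scaling. This proves \eqref{eq:L-bound}.

The product of $A(w)$ with the right side of \eqref{eq:L-bound} is integrable. Therefore $U(c)(1+|c|)^{2\beta-4}$ is integrable, and Fubini's theorem applies to $\int U\Delta\psi\,dm$. Moreover $|\Delta(\chi_R\psi)|\leq C(1+|c|)^{2\beta-4}$ uniformly in $R\geq1$. Testing $\nu$ against $\chi_R\psi$, and using monotone convergence, dominated convergence, and \eqref{eq:riesz}, we obtain
\[
4\pi^2\beta^2|v|^2\int\psi\,d\nu=-\int U\Delta\psi\,dm=4\pi^2\int A\varphi\,dm.
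\]
Since $\Delta S_u=4A$ and $\Delta|w|^{2\beta}=4\beta^2|w|^{2\beta-2}$, this is the equality of positive measures
\begin{equation}\label{eq:laplace-mixture}
\Delta S_u=|v|^2\int_\C\Delta_w|w-c|^{2\beta}\,d\nu(c).
\end{equation}

\emph{Step 3: the total mass.} Let $\mu_R(c)$ be the mean of $|w-c|^{2\beta}$ over the circle $|w|=R$. The mean of $\log|w-c|$ is $\log\max(R,|c|)$, and $2\beta<1$. Hence
\begin{equation}\label{eq:mu-bounds}
\max(R,|c|)^{2\beta}\leq\mu_R(c)\leq(R+|c|)^{2\beta}\leq R^{2\beta}+|c|^{2\beta},
\end{equation}
and $\mu_R(c)-R^{2\beta}\to0$ as $R\to\infty$ for fixed $c$.

For a continuous subharmonic function $f$, Jensen's formula says that the mean of $f$ over $|w|=R$ equals $f(0)+\frac1{2\pi}\int\log^+(R/|w|)\,\Delta f$. Apply it to both sides of \eqref{eq:laplace-mixture}. By Lemma~\ref{lem:infinity}(2) and Tonelli's theorem,
\begin{equation}\label{eq:jensen}
\int_\C\bigl(\mu_R(c)-|c|^{2\beta}\bigr)\,d\nu(c)
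=R^{2\beta}-\frac{S_u(0)}{|v|^2}+O(R^{-2\beta}).
\end{equation}
After division by $R^{2\beta}$, the integrand lies in $[0,1]$ and tends to $1$ pointwise. Fatou's lemma gives $\nu(\C)\leq1$, and dominated convergence then gives $\nu(\C)=1$.

\emph{Step 4: the representation and the tail.} Since $\nu$ has mass one, \eqref{eq:jensen} can be rewritten as
\[
\int_\C\bigl(R^{2\beta}+|c|^{2\beta}-\mu_R(c)\bigr)\,d\nu(c)=\frac{S_u(0)}{|v|^2}+O(R^{-2\beta}).
\]
By \eqref{eq:mu-bounds}, the integrand lies in $[0,|c|^{2\beta}]$ and tends to $|c|^{2\beta}$. Fatou's lemma and dominated convergence give \eqref{eq:mixture} at $w=0$, with $\nu_u=\nu$. The same argument works with circles centered at any $w_0$, because $S_u(w_0+\cdot)=S_{u+w_0\mathbf e}$ also satisfies Lemma~\ref{lem:infinity}(2). This proves \eqref{eq:mixture}.

Equation \eqref{eq:jensen} now reads $\int(\mu_R-R^{2\beta})\,d\nu=O(R^{-2\beta})$. The integrand is nonnegative, and it is at least $(2^{2\beta}-1)R^{2\beta}$ for $|c|\geq2R$. The tail bound follows. Finally, if $\nu$ is the point mass at $0$, then $S_u(0)=0$, and so $u=p(0)=0$.
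\end{proof}

\begin{cor}[Areas of polynomial preimages]\label{cor:area}
For every monic polynomial $P$ of degree $N\geq2$ there is a probability measure $\nu$ on $\C$ such that, for all Borel sets $\Omega\subset\C$,
\[
\Area P^{-1}(\Omega)=\int_\C\Area\{X:X^N+c\in\Omega\}\,d\nu(c).
\]
\end{cor}

\begin{proof}
After a translation of $X$ we have $P=P_u$. By the change-of-variables formula, the push-forward of area under $P_u$ is $A_u\,dm=\frac14\Delta S_u$. The norm function of $X^N+c$ is $N|w-c|^{2\beta}$. Now take the Laplacian of \eqref{eq:mixture}.
\end{proof}

The integrand in Corollary~\ref{cor:area} equals $\beta\int_\Omega|w-c|^{2\beta-2}\,dm(w)$. Among sets of given area, this is largest for a disc centered at $c$. One recovers the P\'olya--Crane inequality $\Area P^{-1}(\Omega)\leq\pi(\Area\Omega/\pi)^{1/N}$.

\section{Assembly of the monotonicity theorem}\label{sec:assembly}

We first study $K$ on the line $\C\mathbf e$ and then average the result against the mixing measure.

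\subsection{The one-variable profile}

For $h\geq3$, define the \emph{profile}
\[
\kappa(c)=\int_\C\bigl(|w-c|^{2\beta}-|w|^{2\beta}\bigr)\rho(w)\,dm(w).
\]
By \eqref{eq:S-symmetries} and \eqref{eq:K-plane},
\begin{equation}\label{eq:K-line}
K(-c\mathbf e)=K(0)+\frac{|v|^2}{4\pi^3}\kappa(c).
\end{equation}
Stationary points on this line were studied in \cite[Sections~4.4--4.5]{DDN22}. We need the sign of the radial derivative at every point, together with a growth bound. Write $c=c_1+ic_2$ and $\mathcal E=c_1\partial_1+c_2\partial_2$, and fix
\[
\alpha=\tfrac52\beta,
\qquad\text{so that}\qquad
2\beta<\alpha<\min(1,4\beta).
\]

\begin{lem}[Radial monotonicity of the profile]\label{lem:profile}
Let $h\geq3$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item One has $\int\bigl||w-c|^{2\beta}-|w|^{2\beta}\bigr|\rho\,dm\leq C|c|^\alpha$, and $\kappa(c)\to\infty$ as $|c|\to\infty$.
\item The function $\kappa$ is of class $C^1$, and $0<\mathcal E\kappa(c)\leq C|c|^\alpha$ for every $c\neq0$.
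\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: size.} The quantity $\bigl||w-c|^{2\beta}-|w|^{2\beta}\bigr|$ is always at most $|c|^{2\beta}$, and it is at most $C|c||w|^{2\beta-1}$ for $|w|\geq2|c|$. Hence it is at most $C|c|^\alpha|w|^{-\beta/2}$ for all $w$. Since $|w|^{-\beta/2}\rho$ is integrable, this proves the bound in (1) and the continuity of $\kappa$.

For large $c$, the same estimate shows that the region $|w|>|c|/4$ contributes $O(|c|^{2\beta})$ to $\kappa(c)$. On $|w|\leq|c|/4$, the difference $|w-c|^{2\beta}-|w|^{2\beta}$ exceeds a fixed positive multiple of $|c|^{2\beta}$, and the integral of $\rho$ over this disc tends to infinity. Thus $\kappa(c)\to\infty$.

\emph{Step 2: a potential for $\rho$.} Define $s(w)\geq0$ and $G(w)$ by
\[
\cosh s(w)=\tfrac12\bigl(|w-1|+|w+1|\bigr),
\qquad
G=s^2.
\]
If $w=\cosh t$, then $s=|\re t|$. Away from $\pm1$, the function $G=(\re t)^2$ is therefore smooth, and
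\[
\Delta G=2\rho,
\qquad
|\nabla G|=\frac{2s}{|\sinh t|}\leq\frac{2s}{\sinh s}.
\]
The gradient is bounded, so $\Delta G=2\rho$ holds on all of $\C$ in the sense of distributions. We also have $|\nabla G(w)|\leq C|w|^{\beta/2-1}$, and $G=O(\log^2|w|)$ at infinity.

Write $w=w_1+iw_2$. The function $|w-1|+|w+1|$ is even in $w_1$ and in $w_2$, and it is strictly convex on every line other than the real axis. Hence $G$ is even in each variable, and
\begin{equation}\label{eq:G-sign}
w_j\,\partial_jG(w)>0
\qquad(j=1,2)
\end{equation}
off the coordinate axes.

\emph{Step 3: the gradient of the profile.} Put $f=|\cdot|^{2\beta}$. By Fubini's theorem, $\partial_j\kappa=(\partial_jf)*\rho$ as distributions. Since $\chi_RG$ has compact support,
\[
(\partial_jf)*\Delta(\chi_RG)=(\Delta f)*\partial_j(\chi_RG).
\]
On both sides, the terms in which a derivative falls on $\chi_R$ are $O(R^{2\beta-1}\log^2R)$, locally uniformly. Letting $R\to\infty$ gives
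\begin{equation}\label{eq:kappa-gradient}
\partial_j\kappa(c)=2\beta^2\int_\C|c-w|^{2\beta-2}\,\partial_jG(w)\,dm(w).
\end{equation}
The right side is continuous in $c$, because the kernel is locally integrable, $\partial_jG$ is bounded, and the integrand is $O(|w|^{\alpha-3})$ at infinity. Thus $\kappa$ is of class $C^1$. By scaling,
\[
|\nabla\kappa(c)|\leq C\int_\C|c-w|^{2\beta-2}|w|^{\beta/2-1}\,dm(w)=C'|c|^{\alpha-1},
\]
which is the upper bound in (2).

\emph{Step 4: reflection.} Let $w^*$ be obtained from $w$ by changing the sign of $w_j$. Since $\partial_jG(w^*)=-\partial_jG(w)$, formula \eqref{eq:kappa-gradient} becomes
\[
\partial_j\kappa(c)=2\beta^2\int_{w_j>0}\bigl(|c-w|^{2\beta-2}-|c-w^*|^{2\beta-2}\bigr)\partial_jG(w)\,dm(w).
\]
For $w_j>0$ the bracket has the sign of $c_j$. By \eqref{eq:G-sign}, $c_j\partial_j\kappa(c)>0$ whenever $c_j\neq0$. Summing over $j$ completes the proof.
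\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}[Monotonicity along scaling rays]\label{thm:main}
Let $\mathfrak g$ be simply laced. The function $K$ is continuous on $\C^r$. For every $u\neq0$, the function $\sigma\mapsto K(\sigma\cdot u)$ is of class $C^1$ on $(0,\infty)$, has strictly positive derivative, and tends to infinity with $\sigma$. Consequently $K(u)>K(0)$, and $u$ is neither a stationary point nor a local extremum of $K$.
\end{thm}

\begin{proof}
\emph{Step 1: the case $h\geq3$.} Continuity is part of Proposition~\ref{prop:integral}. By \eqref{eq:S-symmetries} and Theorem~\ref{thm:mixture},
\[
S_{\sigma\cdot u}(w)=\sigma^2S_u(\sigma^{-h}w)=|v|^2\int_\C|w-\sigma^hc|^{2\beta}\,d\nu_u(c).
\]
Since $\alpha<4\beta$, the tail bound gives $\int|c|^\alpha\,d\nu_u<\infty$. Insert the last display in \eqref{eq:K-plane}. The measure $\nu_u$ has mass one, and Lemma~\ref{lem:profile}(1) justifies Fubini's theorem, so
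\begin{equation}\label{eq:K-average}
K(\sigma\cdot u)=K(0)+\frac{|v|^2}{4\pi^3}\int_\C\kappa(\sigma^hc)\,d\nu_u(c).
\end{equation}
Lemma~\ref{lem:profile}(2) allows differentiation under the integral:
\[
\sigma\frac{d}{d\sigma}K(\sigma\cdot u)=\frac{h|v|^2}{4\pi^3}\int_\C(\mathcal E\kappa)(\sigma^hc)\,d\nu_u(c).
\]
The right side is continuous in $\sigma$ by dominated convergence. It is strictly positive, because $\mathcal E\kappa>0$ off the origin and $\nu_u$ is not the point mass at $0$. Monotone convergence in \eqref{eq:K-average} shows that $K(\sigma\cdot u)\to\infty$.

\emph{Step 2: the case $h=2$.} This is the known case of $\SU(2)$, which we include for completeness. Here $S_u(w)=|v|^2|w+u|$. The region $s<T$ in the $w$-plane and the density $\rho$ are invariant under $w\mapsto-w$. Hence \eqref{eq:K-cylinder} gives
\begin{equation}\label{eq:SU2}
K(u)-K(0)=\frac{|v|^2}{4\pi^3}\int_\C D(w,u)\rho(w)\,dm(w),
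\qquad
D(w,u)=\frac{|w+u|+|w-u|}2-|w|.
\end{equation}
The derivative of $D(w,tu)$ at $t=1$ is $\frac14(|w+u|+|w-u|)(1-\cos\Theta)$, where $\Theta$ is the angle between $w+u$ and $w-u$. It is positive for $w\notin\R u$. Both $D$ and this derivative are $O((1+|w|)^{-1})$, locally uniformly in $u$. Thus $K$ is continuous and has a continuous positive derivative along rays. Since $D$ is convex in $u$, so is $K$, and therefore $K$ tends to infinity along rays.

In both cases, letting $\sigma\to0$ gives $K(u)>K(0)$.
\end{proof}

\begin{cor}[Topology of the sublevel sets]\label{cor:balls}
There is a homeomorphism $\Phi\colon\C^r\to\C^r$ with $K=K(0)+|\Phi|^2$. In particular, for $E>K(0)$ the set $\{K\leq E\}$ is a closed topological ball with boundary $\{K=E\}$. The strong-coupling region $\{K<0\}$ is a bounded open topological ball with closure $\{K\leq0\}$.
\end{cor}

\begin{proof}
The map $(\sigma,u')\mapsto\sigma\cdot u'$ is a homeomorphism from $(0,\infty)\times\{|u'|=1\}$ onto $\C^r\setminus\{0\}$. Put $\Phi(0)=0$ and
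\[
\Phi(\sigma\cdot u')=\bigl(K(\sigma\cdot u')-K(0)\bigr)^{1/2}u'.
\]
By Theorem~\ref{thm:main}, $\Phi$ is a continuous bijection of $\C^r$, and invariance of domain makes it a homeomorphism. The last assertion uses $K(0)<0$, from \eqref{eq:K-origin}.
\end{proof}

\section{The convexity conjectures}\label{sec:convexity}

We finish by disproving convexity for the gauge theory and proving it for the Argyres--Douglas limit.

\subsection{Failure of convexity for the gauge theory}

\begin{thm}[Failure of convexity]\label{thm:convexity}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $K$ is convex on $\C^r$ if and only if $h=2$.
\item For $\SU(N)$ with $N\geq36$, the set $\{K<0\}$ is not convex, and it contains a point that has no neighborhood on which $K$ is convex.
\end{enumerate}
\end{thm}

\begin{proof}
For $h=2$, convexity follows from \eqref{eq:SU2}. For $h\geq3$, equation \eqref{eq:K-line} and Lemma~\ref{lem:profile} show that $c\mapsto K(c\mathbf e)$ is nonconstant and is $o(|c|)$ at infinity. A convex function on $\R^2$ of sublinear growth is constant. This proves (1).

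For (2), we find a point with $K>0$ in the convex hull of the multi-monopole points of \cite{DS95}.

\emph{Step 1: the multi-monopole points.} Define $u^{\rm mon}$ by the Chebyshev identity
\[
P_{u^{\rm mon}}\bigl(2^{-\beta}(\xi+\xi^{-1})\bigr)=\tfrac12(\xi^N+\xi^{-N}).
\]
Then $u_1^{\rm mon}=2^{-2\beta}N$, and the only nonzero coordinates of $u^{\rm mon}$ have weight $2k$ with $1\leq k\leq N/2$. With $z=\xi^N$, every root of $P_{u^{\rm mon}}-\frac12(z+z^{-1})$ is a rational function of $\xi$. All components of the cameral curve therefore have genus zero, and $K(u^{\rm mon})=0$, as observed in \cite{DDN22}. By Proposition~\ref{prop:integral}, $K$ vanishes at all the points $e^{\pi il/N}\cdot u^{\rm mon}$, $0\leq l<N$.

\emph{Step 2: a convex combination.} The weights $t_l=(1+\cos(2\pi l/N))/N$ are nonnegative and have sum one. The sum $\sum_lt_le^{2\pi ikl/N}$ equals $\frac12$ for $k=1$ and vanishes for $2\leq k\leq N/2$. Hence the convex combination $u=\sum_lt_l\,(e^{\pi il/N}\cdot u^{\rm mon})$ has
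\[
P_u(X)=X^N-bX^{N-2},
\qquad
b=2^{-2\beta}N/2.
\]
This polynomial has critical points $\pm\sqrt M$, where
\[
M=2^{-2\beta}(N-2)/2>b-1.
\]
For $N\geq36$ we have $M\geq17\cdot2^{-1/18}>16$.

\emph{Step 3: a lower bound for the norm function.} Let $w\neq0$, and let $x_1,\dots,x_N$ be the roots of $P_u-w$. By the Gauss--Lucas theorem, one root has real part at least $\sqrt M$ and another has real part at most $-\sqrt M$. Thus at least two of the numbers $|x_i|^2$ are at least $M$. The geometric mean of the numbers $|x_i|^2$ is $g=|w|^{2\beta}$, so
\[
S_u(w)-S_0(w)=\sum_{i=1}^NH(|x_i|^2,g),
\qquad
H(t,g)=t-g-g\log\frac tg.
\]
The function $H$ is nonnegative. For $t\geq g$ it is increasing in $t$ and decreasing in $g$. At $w=\cosh(s+i\theta)$ with $s>0$ we have $g\leq e^{2\beta s}$. Consequently $S_u-S_0\geq0$ everywhere, and
\[
S_u(w)-S_0(w)\geq2H(M,e^{2\beta s})
\qquad\text{when }e^{2\beta s}\leq M.
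\]

\emph{Step 4: the sign of $K(u)$.} By \eqref{eq:K-plane},
\[
K(u)-K(0)\geq\frac N{2\pi^2}\int_1^MH(M,g)\frac{dg}g
=\frac N{2\pi^2}\bigl((M+1)\log M-2(M-1)\bigr).
\]
By \eqref{eq:K-origin}, $K(0)>-Nb/(2\pi^2)>-N(M+1)/(2\pi^2)$. Therefore
\[
K(u)>\frac N{2\pi^2}\bigl((M+1)\log M-3M+1\bigr).
\]
The bracket is increasing for $M\geq16$, and at $M=16$ it equals $68\log2-47>0$. Hence $K(u)>0$, and $\{K\leq0\}$ is not convex. By Corollary~\ref{cor:balls}, this set is the closure of $\{K<0\}$, so $\{K<0\}$ is not convex either.

\emph{Step 5: local convexity.} Suppose that $K$ were convex near every point of $\{K<0\}$. For $K(0)<E<0$, the set $\{K\leq E\}$ would then be locally convex. It is closed and connected by Corollary~\ref{cor:balls}. The Tietze--Nakajima theorem states that a closed, connected, locally convex subset of $\R^n$ is convex; see \cite{BK10}. The increasing union $\{K<0\}$ of these sets would be convex, which contradicts Step~4.
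\end{proof}

\subsection{Convexity for Argyres--Douglas theories}

For $N\geq3$, the Argyres--Douglas theory of type $(A_1,A_{N-1})$ has curve $y^2=P(X)$, with $P$ monic of degree $N$. Its differential is $y\,dX$, up to a constant factor and an exact form. The coefficient of $X^n$ has scaling dimension $2(N-n)/(N+2)$. The intrinsic Coulomb branch, on which only coefficients of dimension greater than one are turned on, is the affine space
\[
\mathcal C_N=\Bigl\{P=X^N+\sum_{0\leq n<N/2-1}c_nX^n\Bigr\}.
\]
The intrinsic K\"ahler potential is a positive multiple of $K_{\rm AD}(P)=Q(y\,dX)$, computed on the smooth compactification of the curve. The following statement is the conjecture of \cite{BD23}.

\begin{prop}[Intrinsic convexity]\label{prop:AD}
The function $K_{\rm AD}$ is strictly convex on $\mathcal C_N$. It vanishes at $X^N$ and is positive elsewhere.
\end{prop}

\begin{proof}
At infinity, use the coordinate $X^{-1}$ for even $N$ and $X^{-1/2}$ for odd $N$. The restriction $n<N/2-1$ means that $y\,dX$ differs from $\pm X^{N/2}dX$ by a form that is holomorphic at infinity. Thus $y\,dX$ has no residues, and its polar part does not depend on $P$. For $P=X^N$ all components have genus zero, so $K_{\rm AD}(X^N)=0$. Lemma~\ref{lem:finite-part} now gives
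\[
K_{\rm AD}(P)=2\lim_{R\to\infty}\int_{|X|<R}\bigl(|P(X)|-|X|^N\bigr)\,dm(X).
\]
For $P_0,P_1\in\mathcal C_N$, $0<t<1$, and $P_t=(1-t)P_0+tP_1$, it follows that
\[
(1-t)K_{\rm AD}(P_0)+tK_{\rm AD}(P_1)-K_{\rm AD}(P_t)
=2\int_\C\bigl((1-t)|P_0|+t|P_1|-|P_t|\bigr)\,dm\geq0.
\]
Equality forces $P_1/P_0$ to be positive almost everywhere, hence constant, hence equal to one. This proves strict convexity.

The integral formula is invariant under $P(X)\mapsto\zeta^{-N}P(\zeta X)$ for $|\zeta|=1$. The average of these polynomials over the $(N+1)$-st roots of unity is $X^N$. Strict convexity therefore gives $K_{\rm AD}(P)>K_{\rm AD}(X^N)=0$ for $P\neq X^N$.
\end{proof}

\begin{thebibliography}{DDGN24}

\bibitem[AF95]{AF95}
Philip C. Argyres and Alon E. Faraggi,
\emph{The vacuum structure and spectrum of $N=2$ supersymmetric $SU(n)$ gauge theory},
Phys. Rev. Lett. 74 (1995), 3931--3934.

\bibitem[BH19]{BH19}
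David Baraglia and Zhenxi Huang,
\emph{Special K\"ahler geometry of the Hitchin system and topological recursion},
Adv. Theor. Math. Phys. 23 (2019),
arXiv:1707.04975.

\bibitem[Ber15]{Ber15}
Bo Berndtsson,
\emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry},
Invent. Math. 200 (2015), 149--200.

\bibitem[BD23]{BD23}
Sriram Bharadwaj and Eric D'Hoker,
\emph{Approaching Argyres--Douglas theories},
arXiv:2310.07703, 2023.

\bibitem[BK10]{BK10}
Christina Bjorndahl and Yael Karshon,
\emph{Revisiting Tietze--Nakajima: local and global convexity for maps},
Canad. J. Math. 62 (2010), 975--993.

\bibitem[CD18]{CD18}
Clay C\'ordova and Thomas T. Dumitrescu,
\emph{Candidate phases for $SU(2)$ adjoint QCD$_4$ with two flavors from $\mathcal N=2$ supersymmetric Yang--Mills theory},
arXiv:1806.09592, 2018.

\bibitem[CHL05]{CHL05}
Wim Couwenberg, Gert Heckman, and Eduard Looijenga,
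\emph{Geometric structures on the complement of a projective arrangement},
Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005), 69--161,
arXiv:math/0311404.

\bibitem[Cra04]{Cra04}
Edward Crane,
\emph{The areas of polynomial images and pre-images},
Bull. London Math. Soc. 36 (2004), 786--792,
arXiv:math/0302189.

\bibitem[DM86]{DM86}
Pierre Deligne and George D. Mostow,
\emph{Monodromy of hypergeometric functions and non-lattice integral monodromy},
Publ. Math. Inst. Hautes \'Etudes Sci. 63 (1986), 5--89.

\bibitem[DDGN24]{DDGN24}
Eric D'Hoker, Thomas T. Dumitrescu, Efrat Gerchkovitz, and Emily Nardoni,
\emph{Cascading from $\mathcal N=2$ supersymmetric Yang--Mills theory to confinement and chiral symmetry breaking in adjoint QCD},
arXiv:2412.20547, 2024.

\bibitem[DDN22]{DDN22}
Eric D'Hoker, Thomas T. Dumitrescu, and Emily Nardoni,
\emph{Exploring the strong-coupling region of $SU(N)$ Seiberg--Witten theory},
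J. High Energy Phys. 2022, no. 11, 102,
arXiv:2208.11502.

\bibitem[Don97]{Don97}
Ron Y. Donagi,
\emph{Seiberg--Witten integrable systems},
arXiv:alg-geom/9705010, 1997.

\bibitem[DS95]{DS95}
Michael R. Douglas and Stephen H. Shenker,
\emph{Dynamics of $SU(N)$ supersymmetric gauge theory},
Nuclear Phys. B 447 (1995), 271--296.

\bibitem[Hum90]{Hum90}
James E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Stud. Adv. Math. 29, Cambridge University Press, 1990.

\bibitem[KLYT95]{KLYT95}
Albrecht Klemm, Wolfgang Lerche, Shimon Yankielowicz, and Stefan Theisen,
\emph{Simple singularities and $N=2$ supersymmetric Yang--Mills theory},
Phys. Lett. B 344 (1995), 169--175,
arXiv:hep-th/9411048.

\bibitem[Kos59]{Kos59}
Bertram Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group},
Amer. J. Math. 81 (1959), 973--1032.

\bibitem[Lan72]{Lan72}
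Naum S. Landkof,
\emph{Foundations of modern potential theory},
Grundlehren Math. Wiss. 180, Springer, 1972.

\bibitem[LR99]{LR99}
Markus A. Luty and Riccardo Rattazzi,
\emph{Soft supersymmetry breaking in deformed moduli spaces, conformal theories, and $N=2$ Yang--Mills theory},
J. High Energy Phys. 1999, no. 11, 001,
arXiv:hep-th/9908085.

\bibitem[MW96]{MW96}
Emil J. Martinec and Nicholas P. Warner,
\emph{Integrable systems and supersymmetric gauge theory},
Nuclear Phys. B 459 (1996), 97--112,
arXiv:hep-th/9509161.

\bibitem[P\'ol28]{Pol28}
George P\'olya,
\emph{Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete},
Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl., 1928.

\bibitem[Ran95]{Ran95}
Thomas Ransford,
\emph{Potential theory in the complex plane},
London Math. Soc. Stud. Texts 28, Cambridge University Press, 1995.

\bibitem[SW94]{SW94}
Nathan Seiberg and Edward Witten,
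\emph{Electric-magnetic duality, monopole condensation, and confinement in $N=2$ supersymmetric Yang--Mills theory},
Nuclear Phys. B 426 (1994), 19--52,
arXiv:hep-th/9407087.

\end{thebibliography}
\end{document}
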